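# Unbounded photon number squeezing of laser pulses spectrally filtered after normally dispersive fibers

Claude

*Autonomous unpublished manuscript*

We prove that one coherent pulse, one Kerr fiber with normal dispersion and one spectral slit can give arbitrarily strong photon number squeezing. For a bright unchirped pulse of area Θ, a long fiber and a narrow slit, the Fano factor is tanh²Θ/(2 ln cosh Θ). For a long flat-top pulse, the squeezing is 10.6 dB when a third of the light is kept and 16.0 dB when a tenth is kept. These values follow from the lossless, Raman-free quantum nonlinear Schrödinger equation, both through its exact solution and through the usual linearized theory.

Spectral filtering converts the frequency correlations created in a fiber into sub-Poissonian light that can be detected without a local oscillator[1]. For fundamental solitons the method has a ceiling. Interference with the continuum prevents arbitrarily strong squeezing, and the predicted optimum is about 6.5 dB[2,3]. Normal group-velocity dispersion (GVD) has looked less promising, with 1.2 dB measured and 2.6 dB inferred after loss correction[4]. In simulations of that regime, however, the best result occurred at the longest distance tried[5].

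Hirosawa et al. filtered ultra-broadband pulses from a microstructure fiber and measured 4.6 dB. They inferred 10.3 dB after loss correction, while their numerical model gave about 2 dB[6]. Programmable filters have since given 4 to 5 dB even from noisy pulses[7]. Larger values are predicted when the output interferes with a second, phase-locked field[8,9]. For spectral filtering of a single pulse, we know of no value above 10.3 dB and no proof that the squeezing is unbounded. In this Letter we give such a proof and obtain the squeezing in closed form.

We build on the Zakharov–Manakov formula for the far-field spectrum[10] and on the expression of linearized noise as a gradient[7,11]. Fluctuations of scattering data have been computed before for solitons[12], and for the continuous spectrum of communication channels with amplifier noise[13]. The new elements are the squeezing laws below and the proof that they govern the filtered photon count.

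We measure time in a unit $T_0$ and distance in units of $2T_0^2/\beta_2$, where $\beta_2>0$ is the GVD. Up to complex conjugation, which only mirrors the spectrum, the field obeys

$$i\partial_z\phi=-\partial_t^2\phi+2c\,\phi^\dagger\phi\phi,\qquad[\phi(t),\phi^\dagger(t')]=\delta(t-t').\tag{1}$$

Here $c=\gamma\hbar\omega_0T_0/\beta_2$, with Kerr coefficient $\gamma$ and carrier frequency $\omega_0$. The input is a coherent state of amplitude $q(t)/\sqrt c$. It contains $\|q\|^2/c$ photons on average, where $\|\cdot\|$ is the $L^2$ norm, so $c\to0$ is the limit of bright pulses. The classical field obeys $iq_z=-q_{tt}+2|q|^2q$. The pulse area is $\Theta=\int|q|\,dt$, which equals $\int(\gamma P/\beta_2)^{1/2}dT$ for a power profile $P(T)$.

The filter passes a photon of frequency $k$ with probability $f(k)\in[0,1]$. Let $S_f=\sum_jf(k_j)$, summed over the output photons. The Fano factor of the transmitted light is

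$$F_{c,z}=\frac{\operatorname{Var}S_f+\langle S_{f(1-f)}\rangle}{\langle S_f\rangle}.\tag{2}$$

We write $F_z^{\rm lin}$ for its value in the linearized theory. We call $f$ *smooth* if $f=P_y*h$ for some $y>0$ and some real integrable $h$, where $P_y(k)=y/[\pi(k^2+y^2)]$. A slit with Lorentzian resolution $y$ is an example.

The results are expressed through the Zakharov–Shabat problem

$$u'=q^*v,\qquad v'=i\lambda v+qu,\qquad(u,v)\to(1,0)\ \text{ as }t\to-\infty,\tag{3}$$

with $\operatorname{Im}\lambda\ge0$. Put $a(\lambda)=u(+\infty)$ and, for real $k$, $n(k)=\ln|a(k)|^2$. The classical flow conserves $a$, and $\int n\,dk/2\pi=\|q\|^2$[14]. Define

$$N_f=\int f\,n\,\frac{dk}{2\pi},\qquad g_f(t)=\frac{\delta N_f}{\delta q^*(t)},\qquad F[q,f]=\frac{\|g_f\|^2+N_{f(1-f)}}{N_f}.\tag{4}$$

The throughput is $\tau=N_f/\|q\|^2$. We prove three statements.

**(A)** For every nonzero Schwartz pulse and nonzero smooth filter,

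$$\lim_{c\to0}\lim_{z\to\infty}F_{c,z}=\lim_{z\to\infty}F_z^{\rm lin}=F[q,f].\tag{5}$$

**(B)** Suppose $\int(1+|t|)|q|\,dt<\infty$ and $n(k_0)>0$. As an ideal slit narrows around $k_0$,

$$F[q,f]\to\frac{1-e^{-n(k_0)}}{n(k_0)}\ \ge\ \frac{\tanh^2\Theta}{2\ln\cosh\Theta}.\tag{6}$$

Equality holds at $k_0=0$ for every unchirped pulse $q\ge0$, whatever its shape.

**(C)** Let $q=1$ on $[0,L]$ and $q=0$ elsewhere, and use the slit $|k|<2\sin\theta$ with $0<\theta<\pi/2$. Then, up to errors $O(1/L)$,

$$\tau=\frac{2\theta+\sin2\theta}{\pi},\qquad F[q,f]=\frac{4\theta^2}{\pi^2\tau}.\tag{7}$$

In the limit $L\to\infty$, no filter supported in a closed subinterval of $(-2,2)$ does better at the same throughput.

We also show that $F[q,f]$ is continuous under rounding of the pulse edges and slit edges. By (A), each value in (B) and (C) is therefore approached by the exact Fano factor (2) at a finite photon number and a finite fiber length.

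For $q=A\operatorname{sech}t$, the area is $\pi A$, and Eq. (6) gives 6.9 dB at $A=1$, 10.5 dB at $A=2$ and 17.9 dB at $A=10$. Equation (7) gives 8.5, 10.6 and 16.0 dB at $\tau=1/2$, $1/3$ and $1/10$, with $F\simeq\tau/4$ for small $\tau$. Both laws are unbounded in decibels. The origin of Eq. (6) is saturation: the output spectral density $n\simeq2\Theta$ keeps growing with the pulse area, while the noise per unit bandwidth, $1-e^{-n}$, never exceeds one.

We begin the derivation with the gradient $g_f$. Let $T(t,s)$, $t\ge s$, be the transfer matrix of Eq. (3). Its entries are bounded by $\Lambda=e^\Theta$. Put $\tilde u(t)=T_{11}(\infty,t)$ and $\tilde v(t)=T_{12}(\infty,t)$. Then

$$a=\tilde uu+\tilde vv,\qquad\frac{\delta a}{\delta q^*}=\tilde uv,\qquad\frac{\delta a}{\delta q}=\tilde vu.$$

Equation (3) gives $(|u|^2-|v|^2)'=2\operatorname{Im}\lambda\,|v|^2$. Hence $|u|^2-|v|^2\ge1$, and likewise $|\tilde u|^2-|\tilde v|^2\ge1$, with equality for real $\lambda$. In particular $|a|\ge1$. The functions $\ln|a|$ and

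$$G(t,\lambda)=\frac{\delta\ln|a|^2}{\delta q^*(t)}=\frac{\tilde uv}{a}+\left(\frac{\tilde vu}{a}\right)^{*}\tag{8}$$

are bounded and harmonic in the upper half-plane, and continuous up to the real axis. For $f=P_y*h$, Poisson's formula gives

$$N_f=\frac1\pi\int h(k)\ln|a(k+iy)|\,dk,\qquad g_f=\int h(k)\,G(t,k+iy)\,\frac{dk}{2\pi}.\tag{9}$$

We next prove (B). For real $k$ and $t\to+\infty$, the functions $\tilde u$, $\tilde v$ and $ve^{-ikt}$ tend to $1$, $0$ and a constant of squared modulus $|a|^2-1$. The same holds for $u$, $v$ and $\tilde ve^{ikt}$ as $t\to-\infty$. Integrating Eq. (3) bounds each remainder by a constant times $\chi(t)=\int_{|s|>|t|}|q(s)|\,ds$, which is square integrable. Thus $G=r_\pm(k)e^{ikt}+O(\chi)$ for $\pm t>0$, with continuous $r_\pm$ satisfying $|r_\pm|^2=1-e^{-n}$. It follows that

$$g_f(t)=\int f(k)\,r_\pm(k)\,e^{ikt}\,\frac{dk}{2\pi}+O\big(\|f\|_1\,\chi(t)\big),\qquad\pm t>0.\tag{10}$$

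Plancherel's theorem gives $\|g_f\|\le C(\|f\|_1+\|f\|)$, so $F[q,f]$ is continuous in $f$ in the $L^1$ norm. The same integral equations, applied to the difference of two pulses, give continuity in $q$ in the norm $\int(1+|t|)|q|\,dt$. This justifies the rounding of edges.

Now take a slit of width $\epsilon$. The remainder in Eq. (10) has norm $O(\epsilon)$. Replacing $r_\pm(k)$ by $r_\pm(k_0)$ changes $g_f$ by $o(\sqrt\epsilon)$ in norm. Since $|r_+|=|r_-|$, the two half-lines combine into one Plancherel integral:

$$\|g_f\|^2=\big(1-e^{-n(k_0)}\big)\frac{\epsilon}{2\pi}+o(\epsilon),\qquad N_f=n(k_0)\frac{\epsilon}{2\pi}+o(\epsilon).$$

Also $f(1-f)=0$, which proves the limit in Eq. (6). The Neumann series of Eq. (3) gives $|a(k)|\le\cosh\Theta$, with equality when $q\ge0$ and $k=0$. Since $(1-e^{-n})/n$ is decreasing, (B) follows.

For (C), put $\kappa=(1-k^2/4)^{1/2}$, which is bounded away from zero on the support of the filter. On $[0,L]$,

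$$u=e^{ikt/2}\Big(\cosh\kappa t-\frac{ik}{2\kappa}\sinh\kappa t\Big),\qquad v=e^{ikt/2}\,\frac{\sinh\kappa t}{\kappa}.$$

Moreover $\tilde u(t)=u(L-t)$, $\tilde v(t)=v(L-t)$ and $a=u(L)$. Substitution in Eq. (8) gives

$$n=2\kappa L+O(1),\qquad G=\frac1\kappa+O\big(e^{-2\kappa t}+e^{-2\kappa(L-t)}\big).$$

Outside $[0,L]$ we have $G=r_\pm e^{ikt}$ exactly, and these regions contribute $O(1)$ to $\|g_f\|^2$ by Plancherel's theorem. Therefore

$$N_f=L\int2\kappa f\,\frac{dk}{2\pi}+O(1),\qquad\|g_f\|^2=L\Big(\int\frac f\kappa\,\frac{dk}{2\pi}\Big)^2+O(1).\tag{11}$$

For the slit, the substitution $k=2\sin\vartheta$ gives $(2\theta+\sin2\theta)/\pi$ and $2\theta/\pi$ for the two integrals, which proves Eq. (7). At fixed $\int\kappa f$, the integral $\int f/\kappa=\int(\kappa f)/\kappa^2$ is smallest when $f=1$ where $\kappa$ is largest. The nonnegative term $N_{f(1-f)}$ then vanishes as well. Hence the central slit is optimal.

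We now prove that the first limit in (A) equals $F[q,f]$, without linearizing. For $c>0$, the $N$-photon sector of Eq. (1) has a complete set of Bethe eigenfunctions, labeled by real rapidities $k_1<\dots<k_N$, with eigenvalue $\sum k_j^2$. In the region $t_1<\dots<t_N$, each is a sum over permutations $\sigma$ of the waves $\exp(i\sum k_{\sigma(j)}t_j)$, with coefficients of equal constant modulus[15].

At long distance the measured frequencies become these rapidities[16]. To see this, take a packet with a smooth amplitude compactly supported in $k_1<\dots<k_N$. By nonstationary phase, the term $\sigma$ concentrates near $t_j=2zk_{\sigma(j)}$, so only the identity permutation remains in the ordered region. The state thus approaches, in norm, a symmetrized free packet whose frequency distribution is the rapidity distribution. Density extends this to every state. Since $|S_f|\le N\sup|f|$ and $N$ is Poissonian, the moments in Eq. (2) converge as $z\to\infty$. We may therefore take $S_f$ to be the sum over rapidities and evaluate it in the input state.

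For $\lambda=k+iy$, the normally ordered counterpart of $a(\lambda)$ is

$$\hat A=1+\sum_{\ell\ge1}c^\ell\!\!\int\limits_{s_1<t_1<\dots<s_\ell<t_\ell}\!\!e^{i\lambda\sum(t_j-s_j)}\,\phi^\dagger(t_1)\cdots\phi^\dagger(t_\ell)\,\phi(s_1)\cdots\phi(s_\ell).$$

The quantum inverse scattering method shows that the Bethe states diagonalize $\hat A$, with eigenvalues[17]

$$\prod_j\Big(1+\frac{ic}{\lambda-k_j}\Big).\tag{12}$$

So $\hat A$ is a normal operator and $|\hat A|\ge1$. For $\operatorname{Re}w\ge0$ we have $|\ln(1+w)-w|\le|w|^2/2$. Also $\operatorname{Re}[ic/(\lambda-k_j)]=\pi cP_y(k-k_j)$. Hence

$$cS_f=\frac1\pi\int h(k)\ln|\hat A(k+iy)|\,dk+O(c^2N).\tag{13}$$

Applied to the input state, the last term has norm $O(c)$.

Displace the field by $q/\sqrt c$, so that the input becomes the vacuum $|0\rangle$, and put $\Delta=\hat A-a$. Because of normal ordering, $\hat A|0\rangle$ is obtained from $a$ by replacing $q^*$ with $q^*+\sqrt c\,\phi^\dagger$. Its $\ell$-photon amplitude on $t_1<\dots<t_\ell$ is therefore

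$$c^{\ell/2}\,\tilde u(t_\ell)\,T_{21}(t_\ell,t_{\ell-1})\cdots T_{21}(t_2,t_1)\,v(t_1).$$

By Eq. (3), $|T_{21}(t,s)|$ and $|v(t)|$ are at most $\Lambda\int_{-\infty}^te^{-y(t-t')}|q(t')|\,dt'$. This function has norm at most $\Lambda\|q\|/y$. The $\ell$-photon component thus has squared norm at most $\Lambda^2(c\Lambda^2\|q\|^2/y^2)^\ell/\ell!$. The same bound holds for $\hat A^\dagger$, with $T_{12}$ in place of $T_{21}$ and time reversed. Write $|w\rangle=\int w(t)\phi^\dagger(t)\,dt\,|0\rangle$ for a one-photon vector. Then, uniformly in $k$,

$$\Delta|0\rangle=\sqrt c\,|\tilde uv\rangle+O(c),\qquad\Delta^\dagger|0\rangle=\sqrt c\,|(\tilde vu)^*\rangle+O(c).\tag{14}$$

To pass to the logarithm, let $\Pi=\min(1,|\Delta|)$. Since $|\hat A|\ge1$ and $|a|\ge1$, the spectral theorem gives

$$\big|\ln|\hat A|-\ln|a|-\operatorname{Re}(\Delta/a)\big|\le4\,\Pi\,|\Delta|.$$

Apply Eq. (14) with $q+\sqrt c\,\beta$ in place of $q$, for any fixed Schwartz function $\beta$. This shows that $\Delta$ tends to zero on the coherent state of amplitude $\beta$. Such states span a dense subspace and $\|\Pi\|\le1$, so $\Pi\to0$ strongly. Equation (14) then gives $\|\Pi\Delta|0\rangle\|=o(\sqrt c)$, and consequently

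$$\big(\ln|\hat A|-\ln|a|\big)|0\rangle=\tfrac12\sqrt c\,|G\rangle+o(\sqrt c).$$

The left side is $O(\sqrt c)$ uniformly in $k$. Dominated convergence in Eq. (13), together with Eq. (9), yields

$$(cS_f-N_f)|0\rangle=\sqrt c\,|g_f\rangle+o(\sqrt c).\tag{15}$$

Thus $c\langle S_f\rangle\to N_f$ and $c\operatorname{Var}S_f\to\|g_f\|^2$. This argument did not use $0\le f\le1$. Functions of the form $P_y*h$ approximate $f(1-f)$ uniformly, and $c\langle N\rangle=\|q\|^2$ is fixed. Hence $c\langle S_{f(1-f)}\rangle\to N_{f(1-f)}$ as well, and Eq. (2) tends to $F[q,f]$.

It remains to treat the linearized theory, in which brightness is taken large before length. Let $M(z)$ be the real-linear propagator of

$$iw_z=-w_{tt}+4|q|^2w+2q^2w^*,\tag{16}$$

and let $M^T$ be its transpose for the product $\operatorname{Re}\langle\cdot,\cdot\rangle$. With $D=-i\partial_t$, back-propagation[11] gives

$$c\langle S_f\rangle=\langle q(z),f(D)q(z)\rangle,\qquad c\operatorname{Var}S_f=\|M^Tf(D)q(z)\|^2.$$

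Conservation of $N_f$ implies $M^Tg_f[q(z)]=g_f[q(0)]$. We will show that $f(D)q(z)-g_f[q(z)]$ decays as $1/z$, while $\|M^T\|$ grows more slowly than any power of $z$.

Write $q=z^{-1/2}e^{it^2/4z}V(z,x)$ with $x=t/z$. The theorem of Deift and Zhou[18] gives, uniformly in $x$,

$$V=U+O(z^{-1/8}),\qquad U=U_0(x)\,e^{-2i|U_0(x)|^2\ln z}.\tag{17}$$

In their explicit formula, $U_0$ is the reflection coefficient times a smooth factor of tempered growth. For Schwartz data, $U_0$ and its first two derivatives are therefore bounded. In particular $\|q(z)\|_\infty^2=O(1/z)$.

Fix $\lambda=k+iy$, and let $K$ be convolution with $e^{i\lambda t}1_{t>0}$. Its norm on $L^2$ and on $L^\infty$ is at most $1/y$. The ratios $m=v/u$ and $\tilde m=\tilde v/\tilde u$ have modulus less than one and satisfy

$$m=K(q-q^*m^2),\qquad\tilde m^*=K^\dagger(q-q^*\tilde m^{*2}).$$

Their $L^p$ norms are thus at most $2\|q\|_p/y$ for $p=2,\infty$. In these variables,

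$$\ln a=\int q^*m\,dt,\qquad G=\frac{m}{1+m\tilde m}+\left(\frac{\tilde m}{1+m\tilde m}\right)^{*}.$$

Once $\|q\|_\infty\le y/4$, it follows that $\|G-(K+K^\dagger)q\|\le C\|q\|_\infty^2\|q\|/y^3$ and $|\ln a-\langle q,Kq\rangle|\le C\|q\|_\infty^2\|q\|^2/y^3$. Since $K+K^\dagger=2\pi P_y(k-D)$, Eq. (9) gives

$$\big\|g_f[q(z)]-f(D)q(z)\big\|+\big|N_f-\langle q(z),f(D)q(z)\rangle\big|=O(1/z).\tag{18}$$

To bound the propagator, write $w=z^{-1/2}e^{it^2/4z}W(z,x)$, which preserves the norm, and put $X+iY=U^*W$. By density we may take $W$ smooth. For $z\ge1$, Eqs. (16) and (17) give

$$iW_z=-z^{-2}W_{xx}+z^{-1}\big(2|U|^2W+4UX\big)+R,\qquad\|R\|\le Cz^{-9/8}\|W\|.$$

Using $iU_z=2z^{-1}|U|^2U$, we obtain

$$\frac{d}{dz}\|W\|^2=-\frac8z\langle X,Y\rangle+O(z^{-9/8})\|W\|^2,$$

$$X_z=-z^{-2}Y_{xx}+z^{-2}\big[2\partial_x\operatorname{Im}(U_x^*W)-\operatorname{Im}(U_{xx}^*W)\big]+\operatorname{Im}(U^*R).$$

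For a fixed $\mu>0$, define

$$B=(\mu-z^{-1}\partial_x^2)^{-1},\qquad E=\|W\|^2+4\langle X,BX\rangle.$$

Then $\|W\|^2\le E\le C_\mu\|W\|^2$. The identity $-z^{-1}\partial_x^2B=1-\mu B$ cancels the term $\langle X,Y\rangle$ in $dE/dz$. The terms containing derivatives of $U$ are controlled by $\|B\|\le1/\mu$, $\|\partial_xB\|\le\frac12\sqrt{z/\mu}$ and $\|\partial_x^jU\|_\infty\le C(1+\ln z)^j$. What remains is

$$\frac{dE}{dz}=-\frac{8\mu}{z}\langle BX,Y\rangle+4\langle X,B_zX\rangle+O_\mu(z^{-9/8})\,E.$$

The Fourier multiplier of $B$ increases with $z$, so $B_z\ge0$. Furthermore,

$$8\mu|\langle BX,Y\rangle|\le8\sqrt\mu\,\|B^{1/2}X\|\,\|U_0\|_\infty\|W\|\le2\sqrt\mu\,\|U_0\|_\infty E.$$

Grönwall's inequality now gives $E(1)\le C_\mu z^{2\sqrt\mu\|U_0\|_\infty}E(z)$. Propagation over $0\le z\le1$ is bounded, and $\mu$ is arbitrary. Hence $\|M(z)^{-1}\|\le C_\delta z^\delta$ for every $\delta>0$.

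Equation (16) conserves $\operatorname{Im}\langle w_1,w_2\rangle$, so $\|M^T\|=\|M^{-1}\|$. Combining this with Eq. (18),

$$\big\|M^Tf(D)q(z)-g_f[q(0)]\big\|\le C_\delta\,z^{-1+\delta}.\tag{19}$$

Equation (18) also gives convergence of the mean count. As before, uniform approximation extends that convergence to $f(1-f)$. Thus $F_z^{\rm lin}\to F[q,f]$, which completes the proof of (A).

These results are theoretical. They hold in the ideal Kerr model in which the soliton ceiling was derived[2,3], and they do not describe the Raman-dominated regime of Ref. [6]. Loss, higher-order dispersion and Raman noise are omitted, and we have not estimated their effect in silica. Microstructure fibers filled with a noble gas are Raman-free[19] and are natural candidates for a test. Narrower slits require longer fibers, and we have not evaluated the constant in Eq. (19). A detection efficiency $\eta$ changes the observed Fano factor to $1-\eta(1-F)$.

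In conclusion, spectral filtering of a single coherent pulse has no intrinsic squeezing limit in a Kerr fiber with normal GVD. With a narrow slit, the squeezing of an unchirped pulse depends only on its area, and no other pulse of that area does better. With a long flat-top pulse, the predicted squeezing exceeds both the 6.5 dB soliton ceiling and the 10.3 dB inferred for microstructure fibers while a third of the light is transmitted.

**Reference**

1. S. R. Friberg, S. Machida, M. J. Werner, A. Levanon, and T. Mukai, Phys. Rev. Lett. **77**, 3775 (1996).
2. A. Mecozzi and P. Kumar, Opt. Lett. **22**, 1232 (1997).
3. D. Levandovsky, M. Vasilyev, and P. Kumar, Opt. Lett. **24**, 43 (1999).
4. F. König, S. Spälter, I. L. Shumay, A. Sizmann, Th. Fauster, and G. Leuchs, J. Mod. Opt. **45**, 2425 (1998).
5. M. J. Werner and S. R. Friberg, Phys. Rev. Lett. **79**, 4143 (1997); arXiv:quant-ph/9904104.
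6. K. Hirosawa, H. Furumochi, A. Tada, F. Kannari, M. Takeoka, and M. Sasaki, arXiv:quant-ph/0501043.
7. S. Z. Uddin, N. Rivera, et al., arXiv:2311.05535.
8. M. Kitagawa and Y. Yamamoto, Phys. Rev. A **34**, 3974 (1986).
9. M. J. Werner, Phys. Rev. Lett. **81**, 4132 (1998).
10. V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP **44**, 106 (1976).
11. Y. Lai and S.-S. Yu, Phys. Rev. A **51**, 817 (1995).
12. O. V. Marchukov et al., Phys. Rev. Lett. **125**, 050405 (2020); J. Ruhl, V. Dunjko, and M. Olshanii, arXiv:2506.21709.
13. S. A. Derevyanko, J. E. Prilepsky, and S. K. Turitsyn, Nat. Commun. **7**, 12710 (2016); P. Kazakopoulos and A. L. Moustakas, arXiv:2502.17702.
14. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).
15. M. Gaudin, J. Math. Phys. **12**, 386 (1971); G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).
16. D. Jukić, R. Pezer, T. Gasenzer, and H. Buljan, Phys. Rev. A **78**, 053602 (2008).
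17. E. K. Sklyanin, Sov. Phys. Dokl. **24**, 107 (1979); H. B. Thacker and D. Wilkinson, Phys. Rev. D **19**, 3660 (1979); E. Gutkin, Phys. Rep. **167**, 1 (1988).
18. P. Deift and X. Zhou, Commun. Pure Appl. Math. **56**, 1029 (2003); arXiv:math/0206222, Eq. (1.2) and Theorem 1.10.
19. M. A. Finger, T. Sh. Iskhakov, N. Y. Joly, M. V. Chekhova, and P. St. J. Russell, Phys. Rev. Lett. **115**, 143602 (2015).
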